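\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Izer}{\mathsf K}
\newcommand{\ff}{\mathsf f}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\so}{{\scriptscriptstyle\rm I}}
\newcommand{\st}{{\scriptscriptstyle\rm II}}

\begin{document}

\begin{center}
{\LARGE\bf Complexity of correlation functions\\[2mm] in $GL(N)$-invariant integrable models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider two-point functions in the eigenstates of $GL(N)$-invariant models solvable by the algebraic Bethe ansatz. We prove that computing them from the Bethe roots is $\#$P-hard. This holds for the homogeneous spin chain with any $N\ge2$, for the Lieb--Liniger gas, and for the ground state of a weakly inhomogeneous Heisenberg chain at fixed magnetization. Hence the determinant formulas known for norms and form factors have no analog for two-point functions, unless the permanent can be computed in polynomial time.
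\end{abstract}

\section{Introduction}

The algebraic Bethe ansatz describes the eigenstates of a quantum integrable model by Bethe vectors, which depend on $M$ parameters called Bethe roots. It also suggests a way to reach the correlation functions. One finds how the monodromy matrix acts on Bethe vectors, then computes their scalar products, then the form factors of local operators, and finally the two-point functions. For $GL(3)$-invariant models the first step was made in \cite{BPRS13a}.

At each step one meets sums over partitions of the Bethe roots, with exponentially many terms. The method has been successful because these sums often reduce to one determinant. In the $GL(2)$ case this happens for the norm of an eigenvector \cite{Kor82}, for its scalar product with an arbitrary Bethe vector \cite{Sla89}, and for form factors of local spins \cite{KMT99}. Determinants for form factors in $GL(3)$-invariant models were found in \cite{BPRS13b}. Such formulas can be evaluated in a time polynomial in $M$, however large the system is.

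No formula of this kind has been found for the last step, even for $N=2$. The two-point function has been written as a sum over partitions \cite{IK84}, as an average of a determinant over auxiliary quantum fields \cite{Kor87}, as a multiple integral \cite{KMT00,KMST05}, and as a combination of determinants in a fermionic basis \cite{JMS09}. The cost of each representation grows exponentially with $M$ or with the distance. In higher rank even short-range correlations are difficult \cite{BHN18,RK18}. The lack of an efficient formula is one motivation for preparing Bethe states on quantum computers \cite{VD21}. To the best of our knowledge, it was not known whether such a formula exists.

The goal of this paper is to answer this question. We show that an algorithm computing the two-point function in Bethe eigenstates can be used to compute the permanent of an arbitrary matrix with entries $0$ and $1$. The latter problem is $\#$P-complete \cite{Val79}. The result applies to genuine eigenstates of the homogeneous chain and of the Bose gas, where the Bethe equations hold and all the cancellations responsible for the known determinants take place. It concerns evaluation to a prescribed number of digits, which is what an exact formula provides.

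The closest earlier work on the integrable side is that of A.~G.~Izergin and V.~E.~Korepin \cite{IK84}. They expanded the two-point function in the vacuum eigenvalues of one part of the system, and we start from their expansion. We transform the determinant of \cite{Sla89} in the manner of \cite{KKMST09}. On the side of complexity theory we use the formula of \cite{Gly10} for the permanent and the standard technique of reduction by polynomial interpolation \cite{Val79,Lip91}. Hardness results are known for the six-vertex model on general graphs \cite{CFX18}, and the complexity of factorized scattering was studied in \cite{ABKM17}. These works do not deal with eigenstates.

The paper has the following structure. Notation is fixed in section~\ref{S2}, and the eigenstates are described in section~\ref{S3}. Section~\ref{S4} contains the main theorems. In section~\ref{S5} we give the formulas on which they rest. All proofs are collected in section~\ref{S6} and appendix~\ref{AB}. Appendix~\ref{AA} lists the known results on scalar products that we use.

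\section{Definitions and notations}\label{S2}

We use the functions
\begin{equation}
g(x,y)=\frac1{x-y},\quad f(x,y)=1+g(x,y),\quad h(x,y)=x-y+1,\quad t(x,y)=\frac{g(x,y)}{h(x,y)} .
\end{equation}
A bar indicates a set of variables, and $\bar u_k=\bar u\setminus u_k$. If a set stands as the argument of one of these functions, of a vacuum eigenvalue, or of commuting operators, the product over the set is understood. We write $\bar u\Rightarrow\{\bar u_\so,\bar u_\st\}$ for a partition and $\Sigma\bar u$ for the sum of the elements. We also put
\begin{equation}
\ff(\bar u)=\prod_{j\ne k}f(u_j,u_k),\qquad \Delta(\bar u)=\prod_{j\ne k}(u_j-u_k)(u_j-u_k+1).
\end{equation}
For two sets of equal cardinality the Izergin--Korepin determinant is
\begin{equation}
\Izer(\bar x|\bar y)=\prod_{j<k}g(x_j,x_k)g(y_k,y_j)\cdot h(\bar x,\bar y)\,\det\bigl[t(x_j,y_k)\bigr].
\end{equation}

To \emph{compute} a number means to find it within $2^{-K}$, where the precision $K$ is given in unary as a part of the input. A problem is \emph{$\#$P-hard} if, with an oracle for it, one can find in polynomial time the permanent of any matrix with entries $0$ and $1$. The symbol $\poly$ stands for a bound that is polynomial in the size of the data at hand.

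The coefficients of a polynomial of degree $\poly$ in at most three variables are linear combinations of its values on a product grid. If the grid points have $\poly$ bits, so do the coefficients of these combinations. Thus interpolation and extrapolation lose only $\poly$ bits of precision.

To pass from real to complex data we use the curve
\begin{equation}\label{curve}
\mathbf x(s)=\mathbf x^0+s\operatorname{Im}(\mathbf x^*-\mathbf x^0)-s^2\operatorname{Re}(\mathbf x^*-\mathbf x^0).
\end{equation}
Here $\mathbf x^0$ is a real vector and $\mathbf x^*$ is a complex one. The curve is real for real $s$, and $\mathbf x(0)=\mathbf x^0$, $\mathbf x(i)=\mathbf x^*$.

\section{Bethe vectors}\label{S3}

Let $R(x,y)=\mathbf I+g(x,y)\mathbf P$, where $\mathbf P$ is the permutation in $\mathbb C^N\otimes\mathbb C^N$. The monodromy matrix of a chain of $L$ sites is
\begin{equation}
T(u)=R_{01}(u,\xi_1)\cdots R_{0L}(u,\xi_L).
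\end{equation}
The homogeneous chain has $\xi_j=0$, and its Hamiltonian is $\sum_j\mathbf P_{j,j+1}$. On the vector $|0\rangle=e_1^{\otimes L}$ the entry $T_{11}(u)$ has the eigenvalue $\alpha(u)=f(u,\bar\xi)$, and the other diagonal entries have the eigenvalue $1$. We consider the Bethe vectors
\begin{equation}
\BB(\bar u)=T_{12}(\bar u)|0\rangle,\qquad \CC(\bar u)=\langle0|T_{21}(\bar u),\qquad \#\bar u=M .
\end{equation}
For $N=3$ these are the vectors $\BB^{M,0}$ of \cite{BPRS13a}. They involve only $e_1$ and $e_2$ and do not depend on $N$. A lower bound proved for them therefore applies to any formula valid for all nested Bethe vectors. They are eigenvectors of $\operatorname{tr}T(u)$ if
\begin{equation}\label{BE}
\alpha(u_k)=\frac{f(u_k,\bar u_k)}{f(\bar u_k,u_k)},\qquad k=1,\dots,M .
\end{equation}
In this case $\CC(\bar u)\BB(\bar u)=\ff(\bar u)\det G$, where $G$ is the Gaudin matrix \eqref{Gaudin}, and we set
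\begin{equation}
\langle O\rangle=\frac{\CC(\bar u)\,O\,\BB(\bar u)}{\CC(\bar u)\BB(\bar u)} .
\end{equation}

In the physical regime $\xi_j=i\theta_j$ and $u_k=-\frac12+iv_k$, with real $\theta_j$ and $v_k$. Then $\CC(\bar u)$ is proportional to the adjoint of $\BB(\bar u)$, so that $\langle O\rangle$ is the usual quantum expectation value. For even $L$ the equations \eqref{BE} read
\begin{equation}\label{logBE}
\sum_{j=1}^L2\arctan2(v_k-\theta_j)=2\pi I_k+\sum_{l=1}^M2\arctan(v_k-v_l),\qquad I_k\in\mathbb Z+\tfrac{M+1}2 .
\end{equation}

\begin{lemma}\label{Lroots}
Let $L\ge8M$ be even and $|\theta_j|\le1/100$. Let the quantum numbers $I_k$ be distinct, with $|I_k|\le L/16$. Then \eqref{logBE} has exactly one real solution. It satisfies $|v_k|<1/4$, $|v_j-v_k|>1/L$ for $j\ne k$, and $\det G\ne0$. It is a Lipschitz function of $\bar\theta$ with constant $2$, and it can be computed in polynomial time. Any point of $[-\frac14,\frac14]^M$ that satisfies \eqref{logBE} up to an error $E$ lies within $E/L$ of this solution.
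\end{lemma}

Here distances are taken in the maximum norm. For $\bar\theta=\{0,\dots,0\}$ the time is polynomial in $M$, $\log L$ and the precision. The proof is given in appendix~\ref{AB}.

\section{Complexity of two-point functions}\label{S4}

Let $n_j$ be the projector onto $e_2$ at site $j$. For $N=2$ we have $n_j=\frac12(1-\sigma^z_j)$.

\begin{thm}\label{T1}
Consider the homogeneous $GL(N)$-invariant chain, $N\ge2$. The following problem is $\#$P-hard. Given $L$, a distance $m$, and quantum numbers $I_1,\dots,I_M$ as in lemma~\ref{Lroots}, all written in binary, compute $\langle n_1n_{m+1}\rangle$.
\end{thm}

With the same input, the Bethe roots, the norm and the form factors of $n_j$ between two such states can be computed in polynomial time. So can the two-point function of the free-fermion XX chain.

The same statement holds in the continuum. Consider $M$ bosons on a circle of length $L$ with the Hamiltonian $-\sum_j\partial_j^2+2\sum_{j<k}\delta(x_j-x_k)$. The eigenstates are labeled by distinct numbers $I_k\in\mathbb Z+\frac{M+1}2$ through the equations
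\begin{equation}\label{LL}
Lv_k=2\pi I_k-\sum_l2\arctan(v_k-v_l).
\end{equation}

\begin{thm}\label{T2}
Given integers $L\ge8M$ and $0<x<L$ and quantum numbers $I_1,\dots,I_M$, all written in binary, it is $\#$P-hard to compute the density correlation function $\langle\rho(x)\rho(0)\rangle$ of the Lieb--Liniger gas.
\end{thm}

These two theorems use excited states of a very long system. Neither feature is needed if a small inhomogeneity is allowed. The quantum numbers
\begin{equation}\label{GS}
I_k=k-\tfrac{M+1}2,\qquad k=1,\dots,M,
\end{equation}
describe the lowest state of the homogeneous Heisenberg antiferromagnet with $M$ reversed spins \cite{YY66}. For small $\theta_j$ they describe its continuation to the inhomogeneous chain.

\begin{thm}\label{T3}
Given $L=8M$, rational numbers $\theta_1,\dots,\theta_L$ with $|\theta_j|\le2^{-L}$, and two sites $j,k$, it is $\#$P-hard to compute $\langle n_jn_k\rangle$ in the state \eqref{GS}.
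\end{thm}

\begin{cor}
Suppose that one of these correlation functions is given by polynomially many determinants or Pfaffians of polynomial size, whose entries and coefficients can be computed from the Bethe roots and the parameters of the model in polynomial time. Then every problem in $\#$P can be solved in polynomial time.
\end{cor}

\section{Generating function and its leading coefficients}\label{S5}

Divide the chain into the first $m$ sites and the rest. Accordingly $\alpha=\alpha_1\alpha_2$. Let $Q_m=n_1+\dots+n_m$, and for a solution of \eqref{BE} define
\begin{equation}\label{Zdef}
\cZ(\kappa)=\frac{\CC(\bar u)\,\kappa^{Q_m}\,\BB(\bar u)}{\ff(\bar u)},\qquad
\cY=\Bigl(\kappa\frac{d}{d\kappa}\Bigr)^2\cZ\Big|_{\kappa=1}=\det G\cdot\langle Q_m^2\rangle .
\end{equation}
The chain enters these functions only through the variables
\begin{equation}
a_k=\alpha_1(u_k),\qquad X^{(r)}_k=-\frac{d}{du}\log\alpha_r(u)\Big|_{u=u_k},\quad r=1,2 .
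\end{equation}
To describe the dependence we need one more function. For $\#\bar q=\#\bar p$ let
\begin{equation}\label{Jdef}
J_\kappa(\bar q|\bar p)=\sum\kappa^{\#\bar p_\so}\,\Izer(\bar q_\so|\bar p_\so)\Izer(\bar p_\st|\bar q_\st)\,f(\bar q_\st,\bar q_\so)f(\bar p_\so,\bar p_\st).
\end{equation}
The sum runs over partitions of both sets with $\#\bar q_\so=\#\bar p_\so$.

\begin{prop}\label{P1}
The function $\cZ$ is a universal polynomial in $\kappa$, $a_k^{\pm1}$, $X_k^{(1)}$ and $X_k^{(2)}$. Its coefficients are rational functions of $\bar u$, and it has the following properties.
\begin{itemize}
\item[(i)] For every $k$, each monomial contains at most one of the factors $a_k$, $a_k^{-1}$, $X^{(1)}_k$, $X^{(2)}_k$.
\item[(ii)] For some $D=\poly(M)$, the product $\Delta(\bar u)^D\cZ$ is also a polynomial in $\bar u$. It has degree $\poly(M)$ and integer coefficients bounded by $2^{\poly(M)}$.
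\item[(iii)] Let $\bar u\Rightarrow\{\bar p,\bar q,\bar r\}$. The coefficient of $\prod_{\bar p}a_k\prod_{\bar q}a_k^{-1}\prod_{\bar r}X_k^{(2)}$ vanishes unless $\#\bar p=\#\bar q$, and in that case it equals
\begin{equation}\label{lead}
\frac{f(\bar q,\bar p)}{f(\bar p,\bar q)}\,\frac{J_\kappa(\bar q|\bar p)^2}{\ff(\bar p)\,\ff(\bar q)} .
\end{equation}
\end{itemize}
\end{prop}

From now on we treat $\bar u$, $a$, $X^{(1)}$, $X^{(2)}$ as independent variables. We call them \emph{admissible} if $\Delta(\bar u)\ne0$, $u_k\ne0,-1$ and $a_k\ne0$.

The derivative of $J_\kappa$ is a sum over trees. Define $\vartheta$ and its residues $\tau_p$ by
\begin{equation}\label{theta}
\vartheta(w)=\frac{\prod_{q\in\bar q}(w-q)}{\prod_{p\in\bar p}(w-p)}=1+\sum_{p\in\bar p}\frac{\tau_p}{w-p},
\end{equation}
and put
\begin{equation}\label{tree}
\cT(\bar q|\bar p)=\sum_{\text{trees on }\bar p}\ \prod_{\text{edges }\{p,p'\}}\frac{2\tau_p\tau_{p'}}{1-(p-p')^2}.
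\end{equation}

\begin{prop}\label{P2}
For non-empty sets $J_1(\bar q|\bar p)=0$, and
\begin{equation}\label{dJ}
\frac{d}{d\kappa}J_\kappa(\bar q|\bar p)\Big|_{\kappa=1}=\ff(\bar p)\,(\Sigma\bar q-\Sigma\bar p)\,\frac{\cT(\bar q|\bar p)}{\prod_{p\in\bar p}\tau_p^2}.
\end{equation}
\end{prop}

For the homogeneous chain put $\zeta(u)=1+1/u$ and $y_k=1/\bigl(u_k(u_k+1)\bigr)$. Then $a_k=\zeta(u_k)^m$, $X_k^{(1)}=my_k$ and $X_k^{(2)}=(L-m)y_k$. By translation invariance, the second difference of $\langle Q_m^2\rangle$ in $m$ is $2\langle n_1n_{m+1}\rangle$. We therefore introduce
\begin{equation}\label{Cdef}
\begin{aligned}
&\cC(\bar u,a;m,Y)=\tfrac12(\cY_1-2\cY_0+\cY_{-1}),\\
&\cY_e=\cY\ \text{ evaluated at }\ a_k\zeta(u_k)^e,\quad X^{(1)}_k=(m+e)y_k,\quad X_k^{(2)}=(Y-e)y_k .
\end{aligned}
\end{equation}
This is a polynomial of degree at most $M$ in $m$ and $Y$. In an eigenstate of the homogeneous chain
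\begin{equation}\label{Cphys}
\det G\cdot\langle n_1n_{m+1}\rangle=\cC\bigl(\bar u,\zeta(u_k)^m;m,L-m\bigr).
\end{equation}

\begin{prop}\label{P3}
Let $A$ be an $n\times n$ matrix with entries $0$ and $1$. Then $\per A$ is a linear combination of values $\cC(\bar u,a;0,Y)$ at admissible rational points with $M=O(n^2)$. The points and the rational coefficients can be found in time $\poly(n)$.
\end{prop}

\section{Proofs}\label{S6}

We first establish the two formulas of section~\ref{S5} (sections~\ref{S61} and \ref{S62}). In section~\ref{S63} we use them to encode a permanent in $\cC$. The roots used there are not those of a physical state. The last three sections show that the values of $\cC$ at such points can nevertheless be recovered from physical correlation functions.

\subsection{Expansion of the generating function}\label{S61}

Substitute \eqref{coprod} into $\CC(\bar x)\kappa^{Q_m}\BB(\bar y)$ and apply \eqref{sum} in each part of the chain. This gives
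\begin{multline}\label{four}
\CC(\bar x)\kappa^{Q_m}\BB(\bar y)=\sum\kappa^{\#\bar y^1+\#\bar y^2}\,
\alpha(\bar x^1)\alpha_2(\bar x^2)\alpha_2(\bar x^3)\;\alpha_1(\bar y^2)\alpha_1(\bar y^3)\alpha(\bar y^4)\\
\times\prod_{i<j}f(\bar x^j,\bar x^i)f(\bar y^i,\bar y^j)\cdot
\Izer(\bar y^1|\bar x^1)\Izer(\bar x^2|\bar y^2)\Izer(\bar y^3|\bar x^3)\Izer(\bar x^4|\bar y^4).
\end{multline}
Both sets are divided into four subsets, with $\#\bar x^i=\#\bar y^i$.

Put $\bar y=\bar u$ and $x_k=u_k+\varepsilon_k$. A term has a pole at $\varepsilon_k=0$ only if $x_k$ and $y_k$ lie in subsets with the same number $i$, and this pole is simple. By \eqref{res}, the residues for $i=1$ and $i=2$ differ only in sign, and so do those for $i=3$ and $i=4$. Hence the sum is regular for arbitrary functions $\alpha_r$. Its value at $\varepsilon=0$ is the sum of the constant terms of the Laurent expansions of the summands.

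We eliminate $\alpha(u_k)$ by \eqref{BE}. If $x_k$ and $y_k$ lie in subsets with the same number, their $\alpha$-factors give $\alpha(u_k)$, possibly multiplied by one of the $X_k^{(r)}$. Otherwise there is no pole and no derivative. The variable $a_k$ then enters with the exponent
\begin{equation}\label{expo}
[\,y_k\in\bar y^2\cup\bar y^3\,]-[\,x_k\in\bar x^2\cup\bar x^3\,],
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise. This proves (i).

After the determinants are expanded, \eqref{four} has $2^{\poly(M)}$ terms. Each is a product of $O(M^2)$ linear factors and their inverses, and it is differentiated at most once in each $\varepsilon_k$. The remaining denominators are factors of $\Delta(\bar u)$. This proves (ii).

Consider now the coefficient of $X_k^{(2)}$. The contributions of $i=1$ and $i=2$ cancel, and there is none from $i=4$. By \eqref{res}, the contribution of $i=3$ is
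\[
\alpha(u_k)\,f(\bar x_k,u_k)f(\bar y_k,u_k)
\]
times the sum \eqref{four} for the sets $\bar x_k$, $\bar y_k$, in which $\alpha_2(z)$ is replaced by $\alpha_2(z)f(u_k,z)/f(z,u_k)$. At $\varepsilon=0$ the prefactor is $\ff(\bar u)/\ff(\bar u_k)$. The modified function $\alpha$ satisfies \eqref{BE} for the set $\bar u_k$. Thus $\partial\cZ/\partial X_k^{(2)}$ is the function $\cZ$ of the set $\bar u_k$, with the same $a_j$ and with shifted $X_j^{(2)}$. The shifts do not affect the monomials that contain a factor for every index. It is therefore enough to prove (iii) for $\bar r=\emptyset$.

In this case \eqref{expo} forces
\[
\bar y^2\cup\bar y^3=\bar x^1\cup\bar x^4=\bar p,\qquad \bar x^2\cup\bar x^3=\bar y^1\cup\bar y^4=\bar q .
\]
So $\#\bar p=\#\bar q$, and there are no poles. The Bethe equations imply $\alpha(\bar w)=f(\bar w,\bar u\setminus\bar w)/f(\bar u\setminus\bar w,\bar w)$ for every subset $\bar w\subset\bar u$. We use this for $\bar w=\bar x^1\cup\bar q$ and for $\bar w=\bar y^4$. The $\alpha$-factors and the $f$-factors in \eqref{four} then combine into
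\[
\prod_{\bar p}a_k\prod_{\bar q}a_k^{-1}\cdot f(\bar q,\bar p)^2\cdot f(\bar x^3,\bar x^2)f(\bar y^2,\bar y^3)\cdot f(\bar y^4,\bar y^1)f(\bar x^1,\bar x^4).
\]
The sum over the subsets with numbers $2,3$ is now $J_\kappa(\bar q|\bar p)$, and so is the sum over those with numbers $1,4$. Dividing by $\ff(\bar u)=\ff(\bar p)\ff(\bar q)f(\bar p,\bar q)f(\bar q,\bar p)$ we obtain \eqref{lead}. \qed

\subsection{Sum over trees}\label{S62}

The sum \eqref{Jdef} is the scalar product \eqref{sum} with $\bar x=\bar q$, $\bar y=\bar p$ and
\[
\alpha(q_j)=\frac{f(q_j,\bar q_j)}{f(\bar q_j,q_j)},\qquad \alpha(p_k)=\kappa\,\frac{f(p_k,\bar p_k)}{f(\bar p_k,p_k)} .
\]
Hence \eqref{Slavnov} applies, and
\[
J_\kappa=\prod_{j<k}g(q_j,q_k)g(p_k,p_j)\cdot h(\bar p,\bar p)\,\det\bigl[(\mathcal Dr_j)(p_k)\bigr],\qquad r_j(w)=\frac1{w-q_j},
\]
where
\[
(\mathcal Dr)(w)=\kappa\,\vartheta(w-1)\bigl(r(w-1)-r(w)\bigr)+\vartheta(w+1)\bigl(r(w)-r(w+1)\bigr).
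\]

The functions $1/\bigl(\vartheta(w)(w-p_l)\bigr)$ form another basis in the span of the $r_j$. The determinant of the transition matrix is found from the Cauchy determinant. It equals
\[
\prod_{j<k}(q_j-q_k)(p_k-p_j)\Big/\prod_{j\ne k}(q_j-q_k).
\]
In the new basis we get $J_\kappa=\ff(\bar p)\det U(\kappa)$, with
\begin{equation}
U_{kl}(\kappa)=\frac{\kappa}{p_k-p_l-1}-\frac1{p_k-p_l+1}+\delta_{kl}\,\frac{\vartheta(p_k+1)-\kappa\,\vartheta(p_k-1)}{\tau_k},
\end{equation}
where $\tau_k=\tau_{p_k}$. By \eqref{theta},
\begin{equation}\label{Utau}
\sum_lU_{kl}(\kappa)\tau_l=1-\kappa .
\end{equation}

In particular $J_1=0$. The matrix $\tau_kU_{kl}(1)\tau_l$ is symmetric and has zero row sums. It is the Laplacian of the complete graph on $\bar p$ with the edge weights of \eqref{tree}. By Kirchhoff's theorem, the adjugate of $U(1)$ has the entries $\tau_k\tau_l\,\cT/\prod_j\tau_j^2$. Together with \eqref{Utau} this gives
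\[
\frac{d}{d\kappa}\det U\Big|_{\kappa=1}=-\frac{\cT}{\prod_j\tau_j^2}\sum_k\tau_k .
\]
It remains to note that $\sum_k\tau_k=\Sigma\bar p-\Sigma\bar q$. \qed

\subsection{Reduction of the permanent}\label{S63}

We use two kinds of building blocks. A pair of close roots, exactly one of which belongs to $\bar q$, represents a variable $\sigma=\pm1$. A string of roots with spacing close to $1$ attaches to the tree \eqref{tree} as a single leaf. It multiplies \eqref{lead} by the square of a linear form in these variables, and we can prescribe this form.

\paragraph{Linear forms.}
Let $\ell=4n+2$. For $0\le i\le2n$ put $z_i=4i+1$ and $p_i=4i+3$, and denote these two sets by $\bar z$ and $\bar p^{\,0}$. For $1\le s\le3n$ put $w_s=20ns$. For any set $\bar q$ write
\[
H_{\bar q}(w)=\prod_{q\in\bar q}(w-q)(w-q+1).
\]
On polynomials $H$ of degree at most $\ell$ we define $3n$ linear functionals, which depend on a parameter $\eta$:
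\begin{equation}\label{forms}
\begin{aligned}
\Lambda^0_s(H)&=-\frac{H(z_{n+s})}{H'_{\bar z}(z_{n+s})}-\sum_{i=1}^nA_{si}\frac{H(z_i)}{H'_{\bar z}(z_i)}+b_sH(z_0), && 1\le s\le n,\\
\Lambda^0_{n+i}(H)&=\frac{H(z_i+\eta)-H(z_i-\eta)}{2H'_{\bar z}(z_i)}+b_{n+i}H(z_0), && 1\le i\le2n .
\end{aligned}
\end{equation}
The coefficients $b_s$ are fixed by the conditions $\Lambda_s^0(H_{\bar p^{\,0}})=0$. This is possible because $H_{\bar p^{\,0}}(z_0)\ne0$.

Write $\Theta=H/H_{\bar p^{\,0}}$. If $\Theta$ takes the same value at $\ell+1$ points, it is constant. Hence there are unique numbers $c^0_{sj}$ such that
\begin{equation}\label{cdef}
\Lambda^0_s(H)=\sum_{j=1}^{\ell}c^0_{sj}\bigl(\Theta(w_s+j)-\Theta(w_s+j-1)\bigr).
\end{equation}
They are polynomials in $\eta$ of degree at most $\ell$. We put $c_{sj}=c^0_{sj}+\eta^{\ell+1}$, which is a non-zero polynomial. Let $\Lambda_s$ be the functional \eqref{cdef} with $c_{sj}$ in place of $c^0_{sj}$.

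\paragraph{The roots.}
Let $\lambda$ and $\delta$ be two more parameters. We take $Y=\lambda$ and the following roots and values of $a$:
\begin{center}
\begin{tabular}{lll}
root $u$ & range of indices & $a$\\ \hline
$p_i$ & $0\le i\le2n$ & $\lambda^2$\\
$z_0$ & & $\lambda^{-2}$\\
$z_i+\sigma\eta$ & $1\le i\le2n,\ \sigma=\pm1$ & $\sigma u(u+1)/\lambda$\\
$p_{sj}=w_s+j(1+\delta^2)$ & $1\le s\le3n,\ 1\le j\le\ell$ & $\lambda^2$\\
$q_{sj}=p_{sj}-\delta c_{sj}$ & $1\le s\le3n,\ 1\le j\le\ell$ & $\lambda^{-2}$
\end{tabular}
\end{center}
These data are admissible outside the zeros of a non-zero polynomial in $\lambda,\delta,\eta$. We call the roots in the third line \emph{free}.

Consider $\cC(\bar u,a;0,\lambda)$ as a Laurent polynomial in $\lambda$. By proposition~\ref{P1}(i), a free root contributes at most $\lambda$ to a monomial, and any other root contributes at most $\lambda^2$. In the terms that reach this bound, the set $\bar p$ of proposition~\ref{P1}(iii) consists of all $p_i$ and $p_{sj}$. The set $\bar q$ consists of all $q_{sj}$ and of a set $\bar q^{\,0}$ formed by $z_0$ and $2n$ free roots. The other free roots form $\bar r$.

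By propositions~\ref{P1} and \ref{P2}, the coefficient of this highest power of $\lambda$ is $S\cdot\prod_{\rm free}y_k$, where
\begin{equation}\label{Ssum}
S=\sum_{\bar q^{\,0}}\operatorname{sgn}(\bar q^{\,0})\,W(\bar q|\bar p),
\end{equation}
\begin{equation}\label{Wdef}
W(\bar q|\bar p)=\frac{(\zeta(\bar p)-\zeta(\bar q))^2}{\zeta(\bar p)\zeta(\bar q)}\;
\frac{f(\bar q,\bar p)\,\ff(\bar p)}{f(\bar p,\bar q)\,\ff(\bar q)}
\left(\frac{(\Sigma\bar p-\Sigma\bar q)\,\cT(\bar q|\bar p)}{\prod_{p\in\bar p}\tau_p^2}\right)^{2}.
\end{equation}
Here $\operatorname{sgn}(\bar q^{\,0})$ is the product of the signs $\sigma$ of the free roots in $\bar q^{\,0}$. The first factor in \eqref{Wdef} comes from the second difference \eqref{Cdef}.

\paragraph{The limit $\delta\to0$.}
Fix a small generic $\eta$. Let $\vartheta_0$ be the function \eqref{theta} for the sets $\bar q^{\,0}$ and $\bar p^{\,0}$. The residue of $\vartheta$ at $p_i$ tends to that of $\vartheta_0$, while
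\[
\tau_{p_{sj}}=\delta\,c_{sj}\,\vartheta_0(w_s+j)\bigl(1+O(\delta)\bigr).
\]
The edge weights in \eqref{tree} therefore have the following orders.
\begin{itemize}
\item Edges inside $\bar p^{\,0}$ are of order $1$.
\item An edge $\{p_{sj},p_{s,j+1}\}$ has the weight $-\delta^{-2}\tau_{p_{sj}}\tau_{p_{s,j+1}}(1+O(\delta^2))$, also of order $1$.
\item Edges between $\bar p^{\,0}$ and a string are of order $\delta$.
\item All the other edges are of order $\delta^2$.
\end{itemize}
The edges of order $1$ form a graph with $3n+1$ components. A tree of the lowest order $\delta^{3n}$ thus consists of a tree on $\bar p^{\,0}$, all the links of all the strings, and one edge from each string to $\bar p^{\,0}$.

By \eqref{theta} and \eqref{cdef}, the sum of the weights of the edges from the string $s$ to $\bar p^{\,0}$ is, up to $O(\delta^2)$,
\[
\delta\sum_{j=1}^\ell c_{sj}\,\vartheta_0(w_s+j)\bigl(\vartheta_0(w_s+j+1)-\vartheta_0(w_s+j-1)\bigr)=\delta\,\Lambda_s(H_{\bar q^{\,0}}).
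\]
The links of this string cancel its factors $\tau_p^2$ in \eqref{Wdef}, except for one power of $\tau_p$ at each end.

Let $\bar p^{\,1}=\{p_{sj}\}$, $\bar q^{\,1}=\{q_{sj}\}$ and $\bar w=\{w_s+j\}$, where $1\le s\le3n$ and $1\le j\le\ell$. The function
\[
\nu(\delta,\eta)=\frac{f(\bar q^{\,1},\bar p^{\,1})\,\ff(\bar p^{\,1})}{f(\bar p^{\,1},\bar q^{\,1})\,\ff(\bar q^{\,1})}\ \prod_{s=1}^{3n}\bigl(\delta^{2\ell-1}c_{s1}c_{s\ell}\bigr)^{-2}
\]
does not depend on $\bar q^{\,0}$. We have found that
\begin{equation}\label{dlim}
\lim_{\delta\to0}\frac{W(\bar q|\bar p)}{\nu(\delta,\eta)}=\mathcal R(\bar q^{\,0})\prod_{s=1}^{3n}\Lambda_s(H_{\bar q^{\,0}})^2,
\end{equation}
where
\[
\mathcal R(\bar q^{\,0})=W(\bar q^{\,0}|\bar p^{\,0})\left(\frac{f(\bar w,\bar p^{\,0})}{f(\bar w,\bar q^{\,0})\prod_s\vartheta_0(w_s+1)\vartheta_0(w_s+\ell)}\right)^2 .
\]

The function $\mathcal R$ is regular when the elements of $\bar q^{\,0}$ approach points of $\bar z$, even if two of them approach the same point. Moreover $\mathcal R(\bar z)\ne0$. Indeed, the sets $\bar z$ and $\bar p^{\,0}$ interlace, so all the residues of $\vartheta_0$ are positive. All the edge weights in $\cT(\bar z|\bar p^{\,0})$ are then negative, and this sum does not vanish. Since $z_i<p_i$, we also have $\Sigma\bar p^{\,0}\ne\Sigma\bar z$ and $\zeta(\bar p^{\,0})\ne\zeta(\bar z)$.

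\paragraph{The limit $\eta\to0$.}
Every polynomial $H_{\bar q^{\,0}}$ vanishes at $z_0$, so the coefficients $b_s$ play no role.

Suppose that $\bar q^{\,0}$ contains both roots $z_i\pm\eta$ for some $i$. Then $\Lambda^0_{n+i}(H_{\bar q^{\,0}})=0$, and \eqref{dlim} is $O(\eta^{2\ell+2})=o(\eta^{6n})$.

Otherwise $\bar q^{\,0}$ contains exactly one root $z_i+\sigma_i\eta$ for each $i=1,\dots,2n$. Then \eqref{forms} gives, for $1\le s\le n$ and $1\le i\le2n$,
\[
\Lambda_s=\eta\Bigl(\sigma_{n+s}+\sum_{j=1}^nA_{sj}\sigma_j\Bigr)+O(\eta^2),\qquad \Lambda_{n+i}=\eta+O(\eta^2).
\]
Consequently
\begin{equation}\label{final}
\lim_{\eta\to0}\lim_{\delta\to0}\frac{S}{\eta^{6n}\,\nu\,\mathcal R(\bar z)}
=\sum_{\sigma_1,\dots,\sigma_{2n}=\pm1}\ \prod_{i=1}^{2n}\sigma_i\prod_{s=1}^n\Bigl(\sigma_{n+s}+\sum_{j=1}^nA_{sj}\sigma_j\Bigr)^2=8^n\per A .
\end{equation}
To get the last equality, sum over each $\sigma_{n+s}$ using $\sum_{\sigma=\pm1}\sigma(\sigma+x)^2=4x$. In the remaining sum only the monomial $\sigma_1\cdots\sigma_n$ of $\prod_s\sum_jA_{sj}\sigma_j$ survives, and its coefficient is $\per A$.

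\paragraph{Extraction of the limit.}
By proposition~\ref{P1}, the product
\[
\lambda^{2M}\Delta(\bar u)^D\prod_k\bigl(u_k(u_k+1)\bigr)^2\;\cC(\bar u,a;0,\lambda)
\]
is a polynomial in $\lambda,\delta,\eta$ of degree $\poly(n)$. We can find in polynomial time a product grid of admissible rational points that is large enough to interpolate it. The ratio on the left of \eqref{final} is then a quotient of two polynomials in $\delta$ and $\eta$. The denominator is known, and the numerator depends linearly on the values of $\cC$ on the grid.

Take the lowest power of $\delta$ in the denominator, and then the lowest power of $\eta$ in its coefficient. The iterated limit is the quotient of the coefficients of this monomial in the two polynomials. The number $\mathcal R(\bar z)$ is computed by Kirchhoff's theorem. This proves proposition~\ref{P3}. \qed

\subsection{The homogeneous chain}\label{S64}

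We prove theorem~\ref{T1}. Since $\per A$ is an integer, proposition~\ref{P3} shows that it is enough to compute $\cC(\bar u,a;0,Y)$ at admissible rational points with the help of the oracle.

Put $\phi_k=2\arctan2v_k$. Then $\zeta(u_k)=-e^{i\phi_k}$, and \eqref{logBE} takes the form
\begin{equation}\label{phiBE}
L\phi_k=2\pi I_k+s_k(\phi),\qquad s_k(\phi)=\sum_l2\arctan(v_k-v_l).
\end{equation}
We call a real point $\phi$ \emph{regular} if $|v_k|\le1/16$ and $|v_j-v_k|\ge1/(40M)$ for $j\ne k$. Suppose that $\phi$ is in a complex neighborhood of radius $1/\poly(M)$ of a regular point and that $\frac12\le|a_k|\le2$. By proposition~\ref{P1}(ii), the coefficients of $\cC$, as a polynomial in $m$ and $Y$, are then bounded by $2^{\poly(M)}$ together with their first derivatives.

\paragraph{Step 1: elimination of the length.}
\emph{Given an even $m>0$ and a regular point $\phi$, we can compute the coefficients of the polynomial $Y\mapsto\cC(\bar u,e^{im\phi};m,Y)$.}

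Let $\epsilon=2^{-K_1}$, where $K_1$ is a sufficiently large polynomial in $M$, $\log m$ and the required precision. Choose an even $L_0\ge1/\epsilon$. Let $I^0_k$ be the quantum numbers closest to $(L_0\phi_k-s_k(\phi))/2\pi$. By lemma~\ref{Lroots}, the corresponding solution of \eqref{phiBE} is within $O(\epsilon)$ of $\phi$. Choose an even $\Omega\ge L_0/\epsilon$, and round this solution to a point $\phi^*\in(2\pi/\Omega)\mathbb Z^M$. Then
\[
e_k:=2\pi I_k^0+s_k(\phi^*)-L_0\phi_k^*=O(\epsilon).
\]

For $t=0,\dots,M$ consider the length $L_t=L_0+t\Omega$ and the quantum numbers $I^0_k+t\Omega\phi^*_k/2\pi$. They satisfy the conditions of lemma~\ref{Lroots}. The Bethe equations for these data are
\begin{equation}\label{zfix}
\phi'=\phi^*+z\bigl(s(\phi')-s(\phi^*)+e\bigr),\qquad z=1/L_t .
\end{equation}
We now let $z$ be complex. For $|z|\le\varrho=1/(CM)$, where $C$ is a large absolute constant, the right-hand side is a contraction of the polydisc of radius $\epsilon$ around $\phi^*$. Hence \eqref{zfix} has a holomorphic solution $\phi'(z)$ in this disc, and $\phi'(z)-\phi=O(\epsilon)$. The function
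\[
F(z)=z^M\,\cC\bigl(\bar u(\phi'(z)),\,e^{im\phi'(z)};\,m,\,z^{-1}-m\bigr)
\]
is holomorphic there as well. By \eqref{Cphys}, the oracle computes it at the points $z=1/L_t$.

Let $F_0(z)$ be the same expression with $\phi$ in place of $\phi'(z)$. It is a polynomial of degree at most $M$, and it determines the required coefficients. On the disc $|F-F_0|\le B\epsilon$, where $\log B=\poly(M,\log m)$ does not depend on $\epsilon$. By Cauchy's formula, a divided difference of $F-F_0$ of order $j$ at nodes with $|z|\le\varrho/2$ is at most $2B\epsilon(2/\varrho)^j$. This bound holds however close the nodes are.

Therefore the polynomial interpolating $F$ at the points $1/L_t$ has the coefficients of $F_0$, up to an error $2^{\poly(M,\log m)}\epsilon$. The numbers $L_t$ have $\poly$ bits, so it suffices to call the oracle with $\poly$ bits of precision.

\paragraph{Step 2: elimination of the distance.}
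\emph{Given a regular point $\phi$, with strict inequalities holding by a margin $1/\poly(M)$, and numbers $a_k$ of modulus one, we can compute the coefficients of $Y\mapsto\cC(\bar u,a;0,Y)$.}

Take a new small $\epsilon$ and even integers $m_0\ge1/\epsilon$ and $\Omega\ge m_0/\epsilon$. Move each $\phi_k$ by at most $\pi/m_0$ so that $e^{im_0\phi_k}=a_k$. Then round it to a point $\phi^*_k\in(2\pi/\Omega)\mathbb Z$. Now $\phi^*-\phi=O(\epsilon)$ and $a^*:=e^{im_0\phi^*}=a+O(\epsilon)$.

For all the distances $m=m_0+t\Omega$, $t=0,\dots,M$, the phases $e^{im\phi^*}$ are exactly equal to $a^*$. Step 1 thus gives $M+1$ values of the polynomial $m\mapsto\cC(\bar u^*,a^*;m,Y)$, to any required precision. We extrapolate to $m=0$. Replacing $(\phi^*,a^*)$ by $(\phi,a)$ then introduces an error of at most $2^{\poly(M)}\epsilon$.

\paragraph{Step 3: complex data.}
Write $u_k=-\frac12+iv_k$ and $a_k=(\beta_k+i\gamma_k)/(\beta_k-i\gamma_k)$. Any admissible rational point $(\bar u,a)$ is given by a vector $\mathbf x^*=(v,\beta,\gamma)$ with entries in $\mathbb Q(i)$ and with $\beta_k-i\gamma_k=1$. Join it by the curve \eqref{curve} to the real point $v_k=k/(20M)$, $\beta_k=1$, $\gamma_k=0$. Along this curve
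\[
\Delta(\bar u)^D\prod_ku_k(u_k+1)(\beta_k^2+\gamma_k^2)\cdot\cC(\bar u,a;0,Y)
\]
is a polynomial in $s$ of degree $\poly(M)$. Step 2 computes it for real $|s|\le2^{-\poly}$. We extrapolate to $s=i$, where the prefactor is a known non-zero number. This proves theorem~\ref{T1}. \qed

\subsection{The Bose gas}\label{S65}

The formulas of appendix~\ref{AA} hold for the Lieb--Liniger gas \cite{KBI}, with
\[
u_k=iv_k,\qquad \alpha_1(u)=e^{-xu},\qquad \alpha_2(u)=e^{-(L-x)u}.
\]
The operator $Q$ now counts the particles in $[0,x]$, and $\langle\rho(x)\rho(0)\rangle=\frac12\partial_x^2\langle Q^2\rangle$. Accordingly we put $y_k=1$ and replace the second difference \eqref{Cdef} by
\[
\cC=\tfrac12\Bigl[\,\sum_k\Bigl(-u_ka_k\frac{\partial}{\partial a_k}+\frac{\partial}{\partial X_k^{(1)}}-\frac{\partial}{\partial X_k^{(2)}}\Bigr)\Bigr]^2\cY ,
\]
taken at $X_k^{(1)}=x$ and $X_k^{(2)}=Y$.

In section~\ref{S63} the free roots now have $a=\sigma/\lambda$. The first factor in \eqref{Wdef} becomes $(\Sigma\bar p-\Sigma\bar q)^2$, and it again has a non-zero limit. Nothing else changes, so proposition~\ref{P3} holds.

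For $L\ge8M$ the equations \eqref{LL} are solved by a contraction with ratio $1/2$, and the Gaudin matrix is strictly diagonally dominant. These equations have the form \eqref{phiBE} with $\phi_k=v_k$ and with $s_k$ of the opposite sign, while $a_k=e^{-ix\phi_k}$. The three steps of section~\ref{S64} apply with $m=x$ and $u_k=iv_k$. This proves theorem~\ref{T2}. \qed

\subsection{The ground state}\label{S66}

By proposition~\ref{P3} and \eqref{Cdef}, it is enough to compute $\cY$ at an arbitrary admissible rational point $(\bar u,a,X^{(1)},X^{(2)})$. We take $m=4M$ and $L=8M$.

First we realize this point by a chain with complex inhomogeneities. The values $\alpha_1(u_k)=a_k$ and \eqref{BE} determine $\alpha_2(u_k)\ne0$. The $2M$ points $u_k$, $u_k+1$ are distinct. Hermite interpolation therefore gives monic polynomials $\chi_1,\chi_2$ of degree $4M$ with
\[
\chi_r(u_k)=1,\quad \chi_r'(u_k)=0,\quad \chi_r(u_k+1)=\alpha_r(u_k),\quad \chi_r'(u_k+1)=-X_k^{(r)}\alpha_r(u_k).
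\]
Their zeros are the inhomogeneities of the two parts of the chain, so that $\alpha_r(u)=\chi_r(u+1)/\chi_r(u)$.

Put $\psi_r(v)=\chi_r(iv)$ and $u_k=-\frac12+iv_k$. The Bethe equations become
\begin{equation}\label{linBE}
E_k^+\psi_2(v_k+\tfrac i2)=E_k^-\psi_2(v_k-\tfrac i2),\qquad E_k^\pm=\psi_1(v_k\pm\tfrac i2)\prod_{l\ne k}(v_k-v_l\mp i).
\end{equation}
They are linear in $\psi_2$. For any data $\mathbf x=(\bar v,\psi_1,\psi_2)$, with monic $\psi_r$ of degree $4M$, we can enforce them as follows. Replace $\psi_2$ by the polynomial $\hat\psi_2$ with $\deg(\hat\psi_2-\psi_2)<2M$ and
\[
\hat\psi_2(v_k\pm\tfrac i2)=\frac12\Bigl(\psi_2(v_k\pm\tfrac i2)+\frac{E_k^\mp}{E_k^\pm}\,\psi_2(v_k\mp\tfrac i2)\Bigr).
\]
This correction is a rational function of $\mathbf x$. It sends real data to real data and does not change the solutions of \eqref{linBE}.

Now take $\theta^0_j=j\,4^{-L}$ and compute the roots of the state \eqref{GS} to $K_1$ bits, where $K_1$ is a sufficiently large polynomial. This gives real rational data $\mathbf x^0$. Join $\mathbf x^0$ by the curve \eqref{curve} to the point $\mathbf x^*$ constructed above, and apply the correction along the curve.

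For real $|s|\le2^{-K_1}$ the corrected data are real, solve the Bethe equations, and differ from the exact data at $\bar\theta^0$ by at most $2^{\poly-K_1}$. Here $\poly$ does not depend on $K_1$. Hence the zeros $\theta_j(s)$ of $\psi_1\hat\psi_2$ are real and simple, and $|\theta_j(s)|<2^{-L}$. The quantum numbers in \eqref{logBE} are discrete, so they are still given by \eqref{GS}.

For such rational $s$ we approximate the zeros $\theta_j(s)$ by rational numbers and call the oracle for all pairs of sites among the first $m$. The sum of the answers is $\langle Q_m^2\rangle$, and multiplication by $\det G$ gives $\cY$. By lemma~\ref{Lroots} and proposition~\ref{P1}(ii), $\cY$ is a Lipschitz function of $\bar\theta$ with constant $2^{\poly(M)}$. So we obtain $\cY(s)$ to any required precision.

By proposition~\ref{P1}, $\cY(s)$ is a rational function of degree $\poly(M)$ with a known denominator. This denominator is a product of powers of $\Delta(\bar u)$, of the $E_k^\pm$, and of the numerators of $\hat\psi_2(v_k\pm\frac i2)$. None of these factors vanishes at $s=i$. We multiply by the denominator and extrapolate the resulting polynomial to $s=i$. This proves theorem~\ref{T3}. \qed

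\section*{Conclusion}

We have shown that the two-point function in Bethe eigenstates is at least as hard to compute as the permanent. This identifies the step of the algebraic Bethe ansatz at which closed formulas end. Norms and form factors of the states considered here are determinants, but their sum over intermediate states is not, unless $\#$P is easy. The obstruction is already present in the $GL(2)$ sector, and hence in the $GL(N)$-invariant chain for every $N$.

The result has definite limits. The reductions use polynomially many digits, so they do not exclude algorithms with an additive error $1/\poly$. They do not concern asymptotic formulas in the thermodynamic limit. Theorems~\ref{T1} and \ref{T2} use a length written in binary, and theorem~\ref{T3} uses inhomogeneities. We prove nothing about the ground state of the exactly homogeneous chain.

Finally, the distance between the two operators is a part of the input. For $N=2$ this is necessary, since at a fixed distance the correlation function is a sum of polynomially many determinants \cite{KMT00}. It would be interesting to know whether, for nested states with $N\ge3$, hardness already occurs at a fixed distance.

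\appendix

\section{Properties of the scalar products}\label{AA}

The following results can be found in \cite{Kor82,IK84,Sla89,KBI}. In the present notation, \eqref{res} and \eqref{sum} are the rank one cases of the formulas in \cite{HLPRS17,HLPRS18}.

The function $\Izer(\bar x|\bar y)$ is symmetric in each set. Its only singularities are simple poles at $x_j=y_k$, and
\begin{equation}\label{res}
\Izer(\bar x|\bar y)\Big|_{x_k\to y_k}=g(x_k,y_k)\,f(y_k,\bar y_k)f(\bar x_k,x_k)\,\Izer(\bar x_k|\bar y_k)+{\rm reg}.
\end{equation}

For arbitrary sets of cardinality $M$,
\begin{equation}\label{sum}
\CC(\bar x)\BB(\bar y)=\sum\alpha(\bar x_\so)\alpha(\bar y_\st)\,f(\bar x_\st,\bar x_\so)f(\bar y_\so,\bar y_\st)\,\Izer(\bar y_\so|\bar x_\so)\Izer(\bar x_\st|\bar y_\st),
\end{equation}
where the sum is over partitions with $\#\bar x_\so=\#\bar y_\so$. Suppose that the numbers $\alpha(x_j)$ are given by \eqref{BE} for the set $\bar x$, while the $\alpha(y_k)$ are arbitrary. Then this sum equals
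\begin{equation}\label{Slavnov}
\prod_{j<k}g(x_j,x_k)g(y_k,y_j)\,\det\Bigl[\alpha(y_k)h(\bar x,y_k)t(x_j,y_k)+(-1)^{M-1}h(y_k,\bar x)t(y_k,x_j)\Bigr].
\end{equation}

For a solution of \eqref{BE} one has $\CC(\bar u)\BB(\bar u)=\ff(\bar u)\det G$, with
\begin{equation}\label{Gaudin}
G_{jk}=\delta_{jk}\Bigl(-\frac{\alpha'(u_j)}{\alpha(u_j)}-\sum_l\frac2{(u_j-u_l)^2-1}\Bigr)+\frac2{(u_j-u_k)^2-1}.
\end{equation}

If $T=T^{(1)}T^{(2)}$, the Bethe vectors are expressed through those of the two parts:
\begin{equation}\label{coprod}
\begin{aligned}
\BB(\bar y)&=\sum\alpha_1(\bar y_\st)f(\bar y_\so,\bar y_\st)\,\BB^{(1)}(\bar y_\so)\otimes\BB^{(2)}(\bar y_\st),\\
\CC(\bar x)&=\sum\alpha_2(\bar x_\so)f(\bar x_\st,\bar x_\so)\,\CC^{(1)}(\bar x_\so)\otimes\CC^{(2)}(\bar x_\st).
\end{aligned}
\end{equation}

\section{Proof of lemma~\ref{Lroots}}\label{AB}

Let $\Phi(v)=\sum_j2\arctan2(v-\theta_j)$. This function is increasing, and $\pm\Phi(\pm\frac14)\ge2L\arctan0.48>\pi L/4$. On $[-\frac14,\frac14]$ we have $3L\le\Phi'\le4L$.

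The right-hand side of \eqref{logBE} is less than $\pi L/8+\pi M\le\pi L/4$ in absolute value. Hence every real solution lies in $(-\frac14,\frac14)^M$. The right-hand side also has Lipschitz constant $4M\le L/2$ in the maximum norm. Applying $\Phi^{-1}$ to it, we obtain a contraction of $[-\frac14,\frac14]^M$ with ratio $1/6$. This gives existence, uniqueness and an algorithm running in polynomial time.

A point satisfying the equations up to an error $E$ is moved by the contraction by at most $E/(3L)$. So it lies within $2E/(5L)$ of the solution. A change of $\bar\theta$ by $\epsilon$ produces an error of at most $4L\epsilon$, which gives the Lipschitz bound.

The derivative of $\Phi(v)-\sum_l2\arctan(v-v_l)$ is at most $5L$ in absolute value. The values of this function at two different roots differ by at least $2\pi$. Hence $|v_j-v_k|>1/L$.

Finally, $-G$ is the Jacobian matrix of the system \eqref{logBE}. Its diagonal entries are at least $3L-2M$, and the off-diagonal entries of a row have a sum of absolute values at most $2M$. Therefore $\det G\ne0$. \qed

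\end{document}
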